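\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\title{Approximate PSD factorizations of noisy matrices:\\ the trade-off between time and accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that takes an arbitrary nonnegative $n\times m$ matrix $M$ and returns PSD factors of size $r$ whose entrywise error is at most $C$ times the smallest possible, plus $\epsilon\|M\|_\infty$. Its running time is linear in $nm$, polynomial in $1/\epsilon$ for fixed $r$, and doubly exponential in $r^2/C^2$ up to a logarithmic factor. Under the Exponential Time Hypothesis this doubly exponential dependence is necessary. In particular, every constant ratio $C>3$ costs $2^{2^{\Theta(r^2)}}$, and time singly exponential in a power of $r$ is possible for $C=\Omega(r)$ but not for $C=o(r)$. The algorithm works down to $C=3-1/r^2$, while for large fixed $r$ the ratio $3-r^{-c}$ is NP-hard, where $c>0$ is an absolute constant.
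\end{abstract}

\section{Introduction}

Let $\Sym^r_+$ be the cone of real positive semidefinite (PSD) matrices of size $r\times r$, with the inner product $\ip AB=\sum_{a,b}A_{ab}B_{ab}$. We study the following problem.
\begin{quote}
Given a nonnegative matrix $M\in\R^{n\times m}$ and an integer $r$, find $A_1,\dots,A_n,B_1,\dots,B_m\in\Sym^r_+$ that make the \emph{error} $\max_{i,j}|\ip{A_i}{B_j}-M_{ij}|$ small.
\end{quote}
We call such matrices a \emph{factorization of size $r$}, and write $\OPT_r(M)$ for the smallest error. The least $r$ with $\OPT_r(M)=0$ is the \emph{PSD rank} of $M$. It governs the size of semidefinite formulations of polytopes~\cite{GPT}; see~\cite{survey} for other applications. Throughout, $\|M\|_\infty=\max_{i,j}|M_{ij}|$.

Computing the PSD rank is complete for the existential theory of the reals~\cite{Shitov17}, so algorithms have concentrated on fixed $r$. Gouveia, Robinson and Thomas~\cite{GRT} decided in polynomial time whether a matrix of rank $\binom{r+1}2$ has PSD rank $r$. Basu, Dinitz and Li~\cite[Theorem~1]{BDL} showed how to factor any matrix of PSD rank $r$ with error $\epsilon\|M\|_\infty$, in time polynomial in $nm$ with an exponent depending on $r$ and $\epsilon$. Shitov~\cite{Shitov18} then solved the exact problem in polynomial time for every fixed $r$. All of these algorithms use the fact that the input has low ordinary rank, which an arbitrarily small perturbation can destroy. The following question is posed in~\cite[Section~5]{BDL}.

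\begin{question}\label{q:noise}
Fix $r$ and $\epsilon$. If we only know that $\OPT_r(M)\le\epsilon\|M\|_\infty$, can a factorization of size $r$ with error $O(\epsilon)\|M\|_\infty$ be found in polynomial time?
\end{question}

We remove every assumption on $M$, and determine how the cost depends on the ratio hidden in $O(\epsilon)$. Call a factorization of size $r$ \emph{$(C,\epsilon)$-approximate} if its error is at most
$$C\cdot\OPT_r(M)+\epsilon\|M\|_\infty .$$
The case $r=1$ is tractable~\cite{GS}, so we assume $r\ge2$.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm which, given any nonnegative $n\times m$ matrix $M$, an integer $r\ge2$, a ratio $C\ge3-1/r^2$ and $\epsilon\in(0,1)$, computes a $(C,\epsilon)$-approximate factorization of size $r$ in time
$$nm\cdot(r/\epsilon)^{O(r^4)}\cdot2^{H},$$
where $H=H(r,C)$ satisfies
\begin{equation}\label{eq:H}
H\le\begin{cases}
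r^{O(1+r^2/C^2)}&\text{for all }C\ge 3-1/r^2,\\
r^{O(1)}\,C^{O(r^2/C^2)}&\text{for }C\ge3+\beta,\text{ where $\beta>0$ is any fixed constant},\\
0&\text{for }C\ge13r^6 .
\end{cases}
\end{equation}
\end{theorem}

If $M$ has PSD rank $r$, as in~\cite{BDL}, the last case gives error $\epsilon\|M\|_\infty$ in time $nm\,(r/\epsilon)^{O(r^4)}$. Taking $C=3-1/r^2$ and additive error $\epsilon/r^2$ answers Question~\ref{q:noise} with error $3\epsilon\|M\|_\infty$, in time linear in $nm$.

Our main lower bound shows that the factor $2^H$ is inherent. Recall that the Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3SAT on $N$ variables cannot be solved in time $2^{o(N)}$.

\begin{theorem}\label{thm:eth}
Assume ETH. There is an absolute constant $c>0$ with the following property. Let $C=C(r)\ge1$ be nondecreasing, computable in time $r^{O(1)}$, and $o(r)$. Then no algorithm computes $(C(r),\epsilon)$-approximate factorizations, on inputs of length $L$, in time
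$$L^{O(1)}\cdot2^{(r/\epsilon)^{O(1)}}\cdot2^{2^{c\,r^2/C^2}} .$$
\end{theorem}

The two theorems agree up to a logarithmic factor in the top exponent, and they are tight at both ends. For every constant $C>3$, the dependence on $r$ is $2^{2^{\Theta(r^2)}}$. Time $2^{r^{O(1)}}(L/\epsilon)^{O(r^4)}$ suffices for $C=\Omega(r)$ and is impossible for $C=o(r)$.

The same construction shows that the range of $C$ in Theorem~\ref{thm:alg} cannot be extended much, whatever the dependence on $r$ and $\epsilon$.

\begin{theorem}\label{thm:np}
There are absolute constants $c>0$ and $r_0$ with the following property. Fix $r\ge2$, and put $C=3-r^{-c}$ if $r\ge r_0$ and $C=1.05$ otherwise. Then there are constants $\eta,\epsilon>0$, depending only on $r$, such that it is NP-hard to distinguish $\OPT_r(M)\le\eta\|M\|_\infty$ from $\OPT_r(M)>(C\eta+\epsilon)\|M\|_\infty$.
\end{theorem}

Thus, unless P${}={}$NP, the best polynomial-time ratio for size $r$ is $3-r^{-\Theta(1)}$ as $r$ grows, and no size $r\ge2$ admits an additive approximation scheme.

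Related problems have been studied for other ranks. Arora et al.~\cite{AGKM} approximate noisy matrices of small nonnegative rank in the Frobenius norm, losing a square root in the error. For ordinary rank and the $\|\cdot\|_\infty$ norm, ratios polynomial in the rank come from selecting rows and columns~\cite{GT,CGKLPW}, and the exact problem is NP-hard for rank one~\cite{GS}. For entrywise $\ell_p$ norms with finite $p$, see~\cite{SWZ,Ban,ABH}. In particular, Ban et al.~\cite{Ban} obtain the ratio $3+\epsilon$ for $p>2$, and conditional lower bounds exponential in a power of the rank. These results do not produce PSD factors.

\subsection{Technical overview}

We guess the optimal factors of a few rows, fit every column to those rows, and then fit every row to the columns. Guessing a sketch of one side and applying the triangle inequality is an idea from~\cite{SWZ,Ban}. To get linear time we let failures select the rows: a row that cannot be fitted joins the guessed set. Successive failures form a nearly triangular matrix of rank at most $\binom{r+1}2$, which cannot be large. The bound on its size (Lemma~\ref{lem:triangular}) combines the entrywise powers of Alon~\cite{Alon} and Barvinok~\cite{Barvinok} with a determinant potential of the kind used for online coresets~\cite{WY}. A closely related rank bound appears in~\cite{triangular}.

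For the lower bounds, we surround a small-scale instance with large ``anchor'' rows and columns. Their factors are forced to be nearly of rank one, a standard device for exact PSD rank~\cite{survey,Shitov17}. The anchors confine each remaining factor to a simplex of our choice. Because of the difference in scale, this confinement survives any loss in the approximation ratio that we consider. The vertices of the simplices encode arbitrary contractions of size $\Theta(r)$. There are $2^{\Omega(r^2/C^2)}$ contractions with normalized inner products $O(1/C)$, and we spend one on each variable of a 3SAT formula.

\subsection{Model of computation}

Inputs are rational. The running time in Theorem~\ref{thm:alg} counts arithmetic operations and comparisons, and Section~\ref{sec:bits} accounts for the lengths of the numbers. The lower bounds are in the Turing machine model.

\section{Preliminaries}

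We write $d=\binom{r+1}2$ for the dimension of the space of symmetric $r\times r$ matrices, and $\|\cdot\|_{sp}$ for the spectral norm. A \emph{congruence} replaces each $A_i$ by $RA_iR^T$ and each $B_j$ by $R^{-T}B_jR^{-1}$, for an invertible $R$. It preserves all the products $\ip{A_i}{B_j}$.

\begin{theorem}[Bri\"et, Dadush and Pokutta~\cite{BDP}]\label{thm:rescale}
If $M$ has an exact factorization of size $r$, then it has one in which every factor has spectral norm at most $\sqrt{r\|M\|_\infty}$.
\end{theorem}

By compactness, this shows that $\OPT_r(M)$ is attained. The next fact follows from Cramer's rule, applied to a basis of maximum volume.

\begin{fact}\label{fact:basis}
Every finite set of vectors contains a basis of its span in which all vectors of the set have coordinates in $[-1,1]$.
\end{fact}

We also need a classical consequence of Helly's theorem.

\begin{prop}\label{prop:center}
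For every finite nonempty $Q\subseteq\R^d$ there is a point $z\in\conv Q$ such that $z-x\in\frac d{d+1}(\conv Q-x)$ for all $x\in Q$. It can be found by a linear program of size polynomial in $|Q|$ and $d$.
\end{prop}

\begin{proof}
We want a common point of the convex sets $\frac1{d+1}x+\frac d{d+1}\conv Q$, for $x\in Q$. The sets belonging to $x_0,\dots,x_d$ all contain the average of these points, so Helly's theorem applies. Membership in each set is a linear condition with $|Q|$ auxiliary variables.
\end{proof}

The following is the maximum volume argument of Goreinov and Tyrtyshnikov~\cite{GT}, run as a local search.

\begin{prop}\label{prop:skeleton}
Let $M\ne0$ have entries in $h\Z\cap[0,1]$. In time $nm\,d^{O(1)}\log(2/h)$ one can find a set $S_0$ of at most $d$ rows and coefficients $c_{is}\in[-2,2]$ with the following property. If $\rank M^*\le d$ and $\|M-M^*\|_\infty\le\eta$, then
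$$\Big|M^*_{ij}-\sum_{s\in S_0}c_{is}M^*_{sj}\Big|\le3(d+1)^2\eta\qquad\text{for all }i,j.$$
\end{prop}

\begin{proof}
Use Gaussian elimination to find a nonsingular submatrix $W$ of order $\min\{d,\rank M\}$. While $|\det W|$ can be more than doubled by exchanging at most one row and at most one column, do so. Since $h^d\le|\det W|\le d!$, there are $O(d\log(2d/h))$ exchanges. Let $S_0$ and $J$ be the rows and columns of the final $W$, and put $(c_{is})_s=M_{i,J}W^{-1}$. Cramer's rule gives $|c_{is}|\le2$.

Let $\rho=M_{ij}-\sum_sc_{is}M_{sj}$ and suppose $\rho\ne0$. Then $W$ has order $d$, and bordering it by row $i$ and column $j$ gives a matrix $W'$ with $|\det W'|=|\rho\det W|$. Every $d\times d$ minor of $W'$ is at most $2|\det W|$ in absolute value, so $\|W'^{-1}\|_\infty\le2/|\rho|$. The corresponding submatrix of $M^*$ has a kernel vector $x$ with $\|x\|_\infty=1$. Hence $\|W'x\|_\infty\le(d+1)\eta$, and $1\le2(d+1)^2\eta/|\rho|$. Thus $|\rho|\le2(d+1)^2\eta$ in all cases. Replacing $M$ by $M^*$ changes $\rho$ by at most $(2d+1)\eta$.
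\end{proof}

Finally, we recall a standard source of hardness. In the \emph{clause--variable game} of a 3SAT formula, a referee picks a random clause and a random variable in it. One player receives the clause and returns one of its seven satisfying assignments. The other receives the variable and returns a value. They win if the answers agree. In the $t$-fold repetition they receive $t$ independent questions at once and must win in every coordinate.

\begin{theorem}[Feige~\cite{Feige}, Raz~\cite{Raz}]\label{thm:pcp}
Consider formulas in which every clause has three distinct variables and every variable occurs in five clauses. There is $\kappa>0$ such that it is NP-hard to distinguish satisfiable formulas from those for which, for every $t$, the $t$-fold repeated game is won with probability at most $2^{-\kappa t}$.
\end{theorem}

\section{Factorizations from a finite set}

Theorem~\ref{thm:alg} will follow from a version in which the optimal factors lie in a known finite set.

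\begin{theorem}\label{thm:finite}
Let $\Net\subseteq\Sym^r_+$ be finite, let $M\ne0$ have entries in $h\Z\cap[0,1]$ with $h\le1/2$, and let $\eta>0$ and $3-1/r^2\le C\le13r^6$. In time $nm\,(|\Net|/h)^{O(d)}\,2^H$, with $H$ as in~\eqref{eq:H}, one can either compute a factorization with error at most $C\eta$, or conclude that no factorization with factors in $\Net$ has error at most $\eta$.
\end{theorem}

The depth of our search is controlled by the following lemma.

\begin{lemma}\label{lem:triangular}
Let $\Lambda,\tau\ge1$, and let $Z$ be an $N\times N$ matrix of rank at most $d$ such that
$$\|Z\|_\infty\le\Lambda,\qquad|Z_{ab}|\le1\ \text{ for }a<b,\qquad|Z_{bb}|>\tau\ \text{ for all }b.$$
Let $q$ be a positive integer and $D=\binom{d+q-1}q$. If $\tau^{2q}\ge5D$, then $N\le2qD\log_2(d\Lambda)$.
\end{lemma}

\begin{proof}
The matrix $(Z_{ab}^q)$ has rank at most $D$. Apply Fact~\ref{fact:basis} to its columns and rescale by $\sqrt D$. This gives $x_a,y_b\in\R^D$ with $Z_{ab}^q=x_a^Ty_b$, $\|y_b\|_2\le1$ and $\|x_a\|_2\le D\Lambda^q$. Define
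$$G_0=I,\qquad G_b=\frac{DG_{b-1}+x_bx_b^T}{D+1}.$$
The matrix $G_{b-1}$ is a convex combination of $I$ and the $x_ax_a^T$ with $a<b$, so $y_b^TG_{b-1}y_b\le1$. By Cauchy--Schwarz, $x_b^TG_{b-1}^{-1}x_b\ge(x_b^Ty_b)^2\ge5D$. Therefore
$$\frac{\det G_b}{\det G_{b-1}}=\Big(\frac D{D+1}\Big)^D\Big(1+\frac{x_b^TG_{b-1}^{-1}x_b}D\Big)\ge\frac6e>2 .$$
On the other hand, $\|G_N\|_{sp}\le D^2\Lambda^{2q}$. Hence $2^N\le(D\Lambda^q)^{2D}$, and $D\le d^q$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:power}
The condition $\tau^{2q}\ge5D$ can be met with
\begin{enumerate}
\item $q=O(d/\beta^2)$ and $D\le(2/\beta)^{O(d)}$, if $\tau\ge1+\beta$ and $0<\beta\le1$;
\item $q=O(d)$ and $D\le\tau^{2+60d/\tau^2}$, if $\tau\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first case take $a=\lceil30/\beta^2\rceil$ and $q=ad$. Then $D\le(e(1+a))^d\le(6a)^d$, while $\tau^{2q}\ge(a\beta)^{2d}\ge(30a)^d$. For the second take $q=\lceil30d/\tau^2\rceil$. Then $D\le(e(1+d/q))^q\le(e(1+\tau^2/30))^q\le(\tau^2/5)^q$.
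\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The algorithm checks the error of whatever it returns. So it is enough to show that it succeeds when there are $A_i^*,B_j^*\in\Net$ with error at most $\eta$. The matrix $M^*=(\ip{A_i^*}{B_j^*})$ has rank at most $d$. Put
$$\gamma=\frac1{4d},\qquad w=\frac{2d(1+\gamma)}{d+1}\,\eta,\qquad\Lambda=6(d+1)^3,\qquad\tau=\frac{(C-1)\eta}w .$$
Then $\eta\le w\le2\eta$. Since $d+1\le r^2$, we have $C\ge3-\frac1{d+1}$, and so
\begin{equation}\label{eq:tau}
\tau\ge\max\Big\{1+\frac1{4d+1},\ \frac{C-1}2\Big\}.
\end{equation}

\emph{Initial guesses.} Compute $S_0$ and $c_{is}$ by Proposition~\ref{prop:skeleton}. By Fact~\ref{fact:basis}, there are linearly independent $W_1,\dots,W_p$ among the $B_j^*$, with $p\le d$, such that every $B_j^*$ lies in
$$\Par=\Big\{\sum_lz_lW_l:\ |z_l|\le1\Big\}.$$
We try all $|\Net|^{O(d)}$ possibilities for the $W_l$ and for the $A_s^*$ with $s\in S_0$. From now on consider the correct one. The matrices $P_i=\sum_{s\in S_0}c_{is}A_s^*$ are then known, and Proposition~\ref{prop:skeleton} gives
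\begin{equation}\label{eq:coarse}
|\ip{A_i^*-P_i}{W_l}|\le3(d+1)^2\eta\qquad\text{for all }i,l.
\end{equation}
Let $F_i$ be the set of linear functionals $f$ on the span of the $W_l$ such that each $f(W_l)-\ip{P_i}{W_l}$ is a multiple of $\gamma\eta/d$ of absolute value at most $3(d+1)^2\eta$. Then $|F_i|\le d^{O(d)}$. By~\eqref{eq:coarse}, some $f\in F_i$ is \emph{accurate for $i$}, meaning that $|f(B)-\ip{A_i^*}B|\le\gamma\eta$ for all $B\in\Par$.

\emph{The search tree.} A node is a list of pairs $(s,f)$, where $s$ is a row and $f$ is a functional. The root consists of the pairs $(s,\ip{A_s^*}{\cdot})$ for $s\in S_0$. At each node we do the following.
\begin{enumerate}
\item For each column $j$, let $Q_j$ be the set of $B\in\Net\cap\Par$ such that $|f(B)-M_{sj}|\le(1+\gamma)\eta$ for every pair $(s,f)$ in the list. If some $Q_j$ is empty, abandon the node.
\item Let $B_j\in\conv Q_j$ be the point given by Proposition~\ref{prop:center}. It lies in $\Par\cap\Sym^r_+$.
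\item For each row $i$, look for $A_i\in\Net$ with $\max_j|\ip{A_i}{B_j}-M_{ij}|\le C\eta$. If all rows succeed, return the factorization. Otherwise pick a row $i$ that fails, and create a child for each $f\in F_i$ by appending $(i,f)$ to the list.
\end{enumerate}

\emph{Accurate nodes.} Call a node accurate if each of its functionals is accurate for its row. At such a node $B_j^*\in Q_j$, so the node is not abandoned. If it does not return a factorization, it has an accurate child. Let $s$ be a row in its list. Every $B\in\conv Q_j$ has $|\ip{A_s^*}B-M_{sj}|\le(1+2\gamma)\eta$, and so $|\ip{A_s^*}{B-B_j^*}|\le2(1+\gamma)\eta$. By the choice of $B_j$,
\begin{equation}\label{eq:old}
|\ip{A_s^*}{B_j-B_j^*}|\le w\qquad\text{for all $j$ and all rows $s$ in the list.}
\end{equation}
The list contains $S_0$, and $B_j,B_j^*\in\Par$. Combining~\eqref{eq:coarse} and~\eqref{eq:old}, we get
\begin{equation}\label{eq:all}
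|\ip{A_i^*}{B_j-B_j^*}|\le2dw+6d(d+1)^2\eta\le\Lambda w\qquad\text{for all }i,j.
\end{equation}
If row $i$ fails in Step~3, then in particular the candidate $A_i^*$ fails. So some column $j$ has
\begin{equation}\label{eq:new}
|\ip{A_i^*}{B_j-B_j^*}|>(C-1)\eta=\tau w .
\end{equation}

\emph{Depth.} Follow accurate nodes from the root, and suppose the first $N$ of them all fail. Let $i_b$ be the row picked at the $b$-th node, and let $Y_b$ be the difference $B_j-B_j^*$ in~\eqref{eq:new} at that node. The matrix $Z_{ab}=\ip{A^*_{i_a}}{Y_b}/w$ has rank at most $d$. By~\eqref{eq:old}, \eqref{eq:all} and~\eqref{eq:new}, it satisfies the hypotheses of Lemma~\ref{lem:triangular}. We may therefore cut the tree at depth $2qD\log_2(d\Lambda)$. It then has $2^{qD\,d^{O(1)}}$ nodes, each of which costs $nm\,(d|\Net|)^{O(1)}$ times the length of its list.

It remains to bound $qD$, using~\eqref{eq:tau}. For $C\le11$, the first case of Lemma~\ref{lem:power} with $\beta=1/(4d+1)$ gives $qD\le r^{O(r^2)}$. If moreover $C$ is bounded away from $3$ from above, we can take $\beta$ constant and get $qD\le2^{O(r^2)}$. For $11\le C\le13r^6$, the second case gives $qD\le r^{O(1)}C^{O(r^2/C^2)}$. Finally, if $C=13r^6$ then $\tau\ge\Lambda$. In that case~\eqref{eq:all} contradicts~\eqref{eq:new}, so only the root is needed. This proves~\eqref{eq:H}.
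\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}

We may assume that $\|M\|_\infty=1$ and $C\le13r^6$. Let $h=1/\lceil11Cr^3/\epsilon\rceil$. The algorithm has two steps.
\begin{enumerate}
\item Round the entries of $M$ down to multiples of $h$, obtaining $\widetilde M$. List the set $\Net$ of all matrices in $\Sym^r_+$ with entries in $h\Z$ and spectral norm at most $2r$.
\item For $\eta=h,2h,\dots,2$ in turn, apply Theorem~\ref{thm:finite} to $\widetilde M$. Return the first factorization found.
\end{enumerate}
Since $|\Net|\le(4r/h+1)^d=(r/\epsilon)^{O(d)}$ and $d^2=O(r^4)$, the running time is as claimed.

The zero factorization shows that $\OPT_r(M)\le1$. So the products in an optimal factorization are at most $2$, and by Theorem~\ref{thm:rescale} its factors can be taken of spectral norm at most $\sqrt{2r}\le r$. Round the entries of each factor down to multiples of $h$, and add $rhI$. The result lies in $\Net$ and is within $2rh$ of the original in spectral norm. Each product changes by at most $8r^3h$. Hence $\widetilde M$ has a factorization from $\Net$ with error at most $\OPT_r(M)+9r^3h$, and Step~2 stops at some $\eta\le\OPT_r(M)+10r^3h$. The error of the output for $M$ is at most
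$$C\eta+h\le C\cdot\OPT_r(M)+11Cr^3h\le C\cdot\OPT_r(M)+\epsilon. \eqno\qed$$

\subsection{Bit complexity}\label{sec:bits}

The algorithm uses only rational linear algebra and linear programming. We may round $C$ down to a multiple of $1/r^2$; for $C\ge3+\beta$ this keeps $C\ge3+\beta/2$ once $r$ is large. After Step~1, all numbers have $(r\log(2/\epsilon))^{O(1)}$ bits, except those derived from the linear programs of Proposition~\ref{prop:center}. These have $|\Net|^{O(1)}$ bits and are not passed to child nodes. So the stated bound also counts bit operations on a random access machine, up to a factor polynomial in $\log(nm)$ and in the length of an input number.

\section{Factorizations from lists}

Our lower bounds go through an auxiliary problem. A \emph{contraction} is a matrix of spectral norm at most $1$. A \emph{list instance} with parameters $k,K$ consists of a rational $n\times m$ matrix $T$ with $\|T\|_\infty\le k$, together with a list $G_{i1},\dots,G_{iK}$ for each row and a list $G'_{j1},\dots,G'_{jK}$ for each column. The members of the lists are rational $k\times k$ contractions, not necessarily symmetric. Shorter lists are padded by repetition. The \emph{value} of the instance is
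$$\val=\min\Big\{\max_{i,j}|\ip{Z_i}{Z_j'}-T_{ij}|\ :\ Z_i\in\conv\{G_{i\alpha}\}_\alpha,\ Z'_j\in\conv\{G'_{j\alpha}\}_\alpha\Big\}.$$

\begin{theorem}\label{thm:lists}
There is an absolute integer constant $c_1$ with the following property. Let $r\ge(6K+2)k+1$, let $\delta\in(0,1)$ be rational, and put $\lambda=(\delta/2r)^{c_1}$. From a list instance one can compute, in time polynomial in $r$ and the input length, a nonnegative matrix $M$ with
$$\val-\delta\le\frac{\OPT_r(M)}{2\lambda^2}\le\val .$$
Moreover, $\|M\|_\infty$ lies in $[1,16r^2]$ and depends only on $r,k,K$.
\end{theorem}

In this section $\mu>0$ is smaller than a sufficiently large absolute power of $1/r$. For numbers, vectors or matrices, $X\approx Y$ means $\|X-Y\|_\infty\le r^{O(1)}\mu^{\Omega(1)}$, with absolute implied constants. Every argument below chains a bounded number of such estimates. We say that a quantity is \emph{bounded} if it is at most $r^{O(1)}$. If $X$ is PSD, then $\|Xz\|_2^2\le\|X\|_{sp}\,z^TXz$. So for PSD $X$ of bounded trace,
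\begin{equation}\label{eq:kernel}
z^TXz\approx0\quad\Longrightarrow\quad Xz\approx0 .
\end{equation}
We index the standard basis of $\R^r$ as $e_0,\dots,e_{r-1}$.

\begin{lemma}\label{lem:rigid}
Let $\mathcal U,\mathcal V\subseteq\R^r$ both contain $e_0,\dots,e_{r-1}$. Suppose that $A_u,B_v\in\Sym^r_+$ satisfy $|\ip{A_u}{B_v}-(u^Tv)^2|\le\mu$ for all $u\in\mathcal U$ and $v\in\mathcal V$. After a congruence, the following hold.
\begin{enumerate}
\item $A_{e_a}\approx B_{e_a}\approx e_ae_a^T$ for all $a$. A PSD matrix whose products with all the $A_{e_a}$, or with all the $B_{e_a}$, are bounded has bounded trace.
\item Suppose also that both sets contain $e_0+e_a$ for all $a\ge1$, and that all their other vectors $v$ have $v_0=1$ and $\|v\|_\infty\le2$. Then $A_u\approx uu^T$ and $B_v\approx vv^T$ for all $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_a,B_a$ for $A_{e_a},B_{e_a}$. Choose a congruence that makes $\Pi=\sum_aB_a$ an orthogonal projection. Since $B_a\preceq\|B_a\|_{sp}\Pi$, we have
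$$1-\mu\le\ip{A_a}{B_a}\le\|B_a\|_{sp}\ip{A_a}\Pi\le\|B_a\|_{sp}(1+r\mu).$$
So $\|B_a\|_{sp}\ge1-\nu$, where $\nu=(r+1)\mu$. It follows that $\tr\Pi\ge r(1-\nu)>r-1$, and hence $\Pi=I$.

Let $w_a$ be a top unit eigenvector of $B_a$. The matrices $B_a-(1-\nu)w_aw_a^T$ are PSD, and their traces sum to $r\nu$. Thus $B_a\approx w_aw_a^T$, and the matrix $W$ with columns $w_a$ has $WW^T\approx I$. By the polar decomposition, $W\approx O$ for an orthogonal $O$. After an orthogonal congruence we have $B_a\approx e_ae_a^T$, and still $\sum_aB_a=I$. Now $\tr A_a\le1+r\mu$, so the diagonal of $A_a$ is $\approx e_a$. By~\eqref{eq:kernel}, $A_a\approx e_ae_a^T$. In particular $\sum_aA_a\succeq I/2$. This proves the first claim.

Under the hypotheses of the second claim, the first shows that every $A_u$ and $B_v$ has bounded trace and approximately the intended diagonal. For $g=e_0+e_a$, it follows from~\eqref{eq:kernel} that $A_g$ and $B_g$ are $\approx0$ outside the rows and columns $\{0,a\}$. Let $x$ and $y$ be their $(0,a)$ entries. Up to an error $\approx0$, we have $|x|,|y|\le1$ and $2+2xy=4$. Hence $x\approx y\approx\pm1$. Changing the sign of coordinate $a$ if necessary, for each $a$, we get $A_g\approx B_g\approx gg^T$.

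Now let $v$ be any other vector of $\mathcal V$. From $\ip{A_{e_0+e_a}}{B_v}\approx(1+v_a)^2$ we get $(B_v)_{0a}\approx v_a$, so $B_ve_0\approx v$. The vector $z=e_a-v_ae_0$ then has $z^TB_vz\approx0$, and~\eqref{eq:kernel} gives $B_ve_a\approx v_av$. The same argument applies to $A_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
\emph{The intended factors.} Among the coordinates $1,\dots,r-1$, choose disjoint groups: one \emph{shared group} of size $2k$, $K$ \emph{row groups} of size $3k$, and $K$ \emph{column groups} of size $3k$. For a probability vector $x\in\R^K$, put $Z=\sum_\alpha x_\alpha G_{i\alpha}$. Let $X_i(x)$ be the block diagonal matrix that equals
$$\begin{pmatrix}I&Z\\Z^T&I\end{pmatrix}\ \text{on the shared group},\qquad
\begin{pmatrix}GG^T&G&tG\\G^T&I&tI\\tG^T&tI&I\end{pmatrix}\ \text{on row group }\alpha,$$
where $G=G_{i\alpha}$ and $t=2x_\alpha-1$, and that is zero elsewhere. The first block is PSD because $Z$ is a contraction. The second is PSD because it equals $R(\Gamma\otimes I)R^T$, where $R=\operatorname{diag}(G,I,I)$ and $\Gamma$ is the Gram matrix of unit vectors $g,g,g'$ with $g^Tg'=t$. Define $Y_j(y)$ in the same way from $Z'=\sum_\alpha y_\alpha G'_{j\alpha}$, using the column groups. Then
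\begin{equation}\label{eq:product}
\ip{X_i(x)}{Y_j(y)}=2k+2\ip Z{Z'} .
\end{equation}

\emph{The anchors.} For a symmetric matrix $X$, let $\widehat Z$ denote block $(1,2)$ of the shared group. In row group $\alpha$, let $F_\alpha$ denote block $(1,3)$, and let $t_{\alpha1},\dots,t_{\alpha k}$ denote the diagonal entries of block $(2,3)$. Call these positions and their transposes \emph{free}, and all other positions \emph{fixed}. The fixed entries of $X_i(x)$ do not depend on $x$, and its free entries satisfy
\begin{equation}\label{eq:linear}
t_{\alpha a}-t_{\alpha1}=0\quad(a\ge2),\qquad\sum_\alpha t_{\alpha1}=2-K,\qquad2\widehat Z_{ab}-\sum_\alpha(F_\alpha)_{ab}=\sum_\alpha(G_{i\alpha})_{ab}.
\end{equation}
Each left-hand side has the form $\sum_lc_lX_{a_lb_l}$ with $|c_l|\le2$. In it the indices $a_l,b_l$ are all distinct, and the pairs $\{a_l,b_l\}$ are the only free positions among these indices. So for $v=e_0+\sum_l(e_{a_l}+c_le_{b_l})$, the quantity $v^TXv$ is twice this left-hand side plus a combination of fixed entries.

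Let $\mathcal V$ consist of these vectors, the vectors $e_a$ for $a\ge0$, the vectors $e_0+e_a$ for $a\ge1$, and the vectors $e_0+e_a+e_b$ for all fixed positions $1\le a<b$. For $v\in\mathcal V$, the number $p_i(v)=v^TX_i(x)v\ge0$ does not depend on $x$. Define $\mathcal U$ and $p'_j(u)=u^TY_j(y)u$ in the same way from the column groups. Both sets have $O(r^2)$ elements and depend only on $r,k,K$.

The matrix $M$ has rows $u\in\mathcal U$ and $i\le n$, and columns $v\in\mathcal V$ and $j\le m$. Its entries are
$$M_{uv}=(u^Tv)^2,\qquad M_{iv}=\lambda p_i(v),\qquad M_{uj}=\lambda p_j'(u),\qquad M_{ij}=2\lambda^2(k+T_{ij}).$$
It is nonnegative. The first block contains a $1$, and for large $c_1$ the other entries are at most $1$. This gives the claim about $\|M\|_\infty$.

\emph{The upper bound.} Use the factors $uu^T$ and $\lambda X_i(x^i)$ for the rows, and $vv^T$ and $\lambda Y_j(y^j)$ for the columns, where $x^i,y^j$ attain $\val$. Only the entries $M_{ij}$ have errors, and~\eqref{eq:product} gives $\OPT_r(M)\le2\lambda^2\val\le4k\lambda^2$.

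\emph{The lower bound.} Take an optimal factorization, and write the factors of row $i$ and column $j$ as $\lambda\widetilde X_i$ and $\lambda\widetilde Y_j$. Apply Lemma~\ref{lem:rigid} with $\mu=4k\lambda$. Since $|\ip{\widetilde X_i}{B_v}-p_i(v)|\le\mu$, the matrix $\widetilde X_i$ has bounded trace, and $v^T\widetilde X_iv\approx p_i(v)$ for all $v\in\mathcal V$. Taking $v=e_0$ shows that its row and column $0$ are $\approx0$. The other vectors show that all its fixed entries are approximately those of $X_i(x)$, and that it satisfies~\eqref{eq:linear} approximately.

Fix a row group $\alpha$, and let $G=G_{i\alpha}$ and $t=t_{\alpha1}$. Block $(2,3)$ of $\widetilde X_i$ is $\approx tI$, and $|t|\le1$ up to an error $\approx0$. For a standard basis vector $g\in\R^k$, let $z$ equal $(g,-G^Tg,0)$ on this group and zero elsewhere. The fixed entries give $z^T\widetilde X_iz\approx0$, so $\widetilde X_iz\approx0$ by~\eqref{eq:kernel}. The third block of this relation reads $F_\alpha^Tg\approx tG^Tg$. Thus $F_\alpha\approx tG$.

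The numbers $(1+t_{\alpha1})/2$ are approximately nonnegative and have sum $\approx1$. So they are approximately the coordinates of a probability vector $x^i$. The last equation of~\eqref{eq:linear} now gives $\widehat Z\approx\sum_\alpha x^i_\alpha G_{i\alpha}$. We conclude that $\widetilde X_i\approx X_i(x^i)$, and likewise $\widetilde Y_j\approx Y_j(y^j)$. For large $c_1$, the products $\ip{\widetilde X_i}{\widetilde Y_j}$ are therefore within $2\delta$ of $\ip{X_i(x^i)}{Y_j(y^j)}$. By~\eqref{eq:product}, $\val\le\OPT_r(M)/(2\lambda^2)+\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:eth}}

We need many nearly orthogonal contractions. Two classical codes provide them: a greedy code, and for small $\theta$ a Reed--Solomon code. For $k\ge2$ and $0<\theta<1$, put
$$\Phi(k,\theta)=\max\big\{2^{\lfloor\theta^2k^2/2\rfloor-1},\ (k/2)^{\lfloor\theta k/2\rfloor}\big\}.$$

\begin{lemma}\label{lem:codes}
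If $N\le\Phi(k,\theta)$, then in time $2^{O(k^2)}N^{O(1)}$ one can construct rational $k\times k$ contractions $G_1,\dots,G_N$ and $\sigma\in[\frac1{2k},1]$ such that $\ip{G_a}{G_a}=\sigma$ for all $a$, and $|\ip{G_a}{G_b}|\le\theta\sigma$ for $a\ne b$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, at most a fraction $2\exp(-\theta^2k^2/2)$ of the $k\times k$ sign matrices have product larger than $\theta k^2$ in absolute value with a given sign matrix. If $N$ is at most the first term of $\Phi$, we can therefore choose $N$ sign matrices greedily. Dividing them by $k$ gives the claim with $\sigma=1$.

Otherwise take a prime $p$ with $k/2<p\le k$. There are at least $N$ polynomials over $\mathbb F_p$ of degree at most $\lfloor\theta k/2\rfloor$, and any two agree in at most $\theta p$ points. Take the $p\times p$ indicator matrices of their graphs, pad them with zeros, and divide by $k$. This gives $\sigma=p/k^2$. In both cases the Frobenius norms are at most $1$, so the matrices are contractions.
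\end{proof}

Suppose that an algorithm as in Theorem~\ref{thm:eth} exists. Take a 3SAT formula with $N$ variables and $O(N^3)$ clauses, each on three distinct variables. Put $\theta_k=1/(20\,C(45k))$, and let $k\ge2$ be the least integer with $N\le\Phi(k,\theta_k)$. It exists because $C(r)=o(r)$ implies $\theta_kk\to\infty$, and it tends to infinity with $N$. Write $r=45k$, $C=C(r)$ and $\theta=\theta_k$.

By minimality, $\Phi(k-1,\theta_{k-1})<N$. The first term of $\Phi$ and the monotonicity of $C$ give an estimate with an absolute implied constant, and the second term bounds $r$:
\begin{equation}\label{eq:size}
r^2/C^2=O(\log N),\qquad r=N^{o(1)} .
\end{equation}

Give each variable $a$ a contraction $G_a$ from Lemma~\ref{lem:codes}, and build a list instance with $K=7$. Each variable $a$ is a row, with list $\{G_a,-G_a\}$. Each clause, on variables $a_1,a_2,a_3$, is a column. Its list consists of the matrices $\frac13\sum_lz_lG_{a_l}$, where $z\in\{\pm1\}^3$ satisfies the clause. The entry of $T$ is $\sigma/3$ if the variable occurs in the clause, and $0$ otherwise.

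If the formula is satisfiable, a satisfying assignment shows that $\val\le\theta\sigma$.

Suppose that it is not satisfiable, and consider any solution of the list instance. Row $a$ chooses $x_aG_a$ with $x_a\in[-1,1]$. Let $s_a\in\{\pm1\}$ be the sign of $x_a$, arbitrary if $x_a=0$. Some clause is violated by $s$. Its column chooses $\frac13\sum_lz_lG_{a_l}$, where $z$ is a convex combination of satisfying assignments. Each of these differs from $s$ somewhere on the clause, so $\sum_ls_{a_l}z_l\le1$. Hence $x_{a_l}z_l\le1/3$ for some $l$. The product of row $a_l$ with this column is at most $\sigma/9+\theta\sigma$, while the target is $\sigma/3$. Thus $\val\ge(2/9-\theta)\sigma$.

Apply Theorem~\ref{thm:lists} with $\delta=\sigma/20$, noting that $r\ge44k+1$. Choose $\epsilon$ with $\epsilon\|M\|_\infty=2\lambda^2\sigma/20$, so that $1/\epsilon=r^{O(1)}$. If the formula is satisfiable, a $(C,\epsilon)$-approximate factorization has error at most $2\lambda^2\sigma/10$. If not, every factorization has error at least $2\lambda^2\sigma(2/9-1/10)$, which is larger. So the algorithm decides satisfiability.

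By~\eqref{eq:size}, the reduction takes time $2^{N^{o(1)}}$, the input has length $N^{O(1)}$, and $(r/\epsilon)^{O(1)}=N^{o(1)}$. If $c$ is small enough, then also $2^{cr^2/C^2}\le\sqrt N$. The total time is $2^{O(\sqrt N)}$, contradicting ETH. \qed

\section{Proof of Theorem~\ref{thm:np}}

\subsection{Large sizes}

Let $t$ be the largest integer with $9\cdot154^t\le r$, and put $k=22^t$ and $K=7^t$. Then $r\ge(6K+2)k+1$. Take a formula as in Theorem~\ref{thm:pcp}. Each variable shares a clause with at most ten others. So we can greedily find a coloring $\chi$ of the variables with eleven colors such that each clause has three different colors. Index the $k$ coordinates by $t$-tuples of pairs (color, truth value).

The rows of our list instance are the $t$-tuples of variables $(a_1,\dots,a_t)$. For each answer $(z_1,\dots,z_t)$, the list contains the diagonal matrix with a single $1$, in coordinate $((\chi(a_l),z_l))_{l\le t}$. The columns are the $t$-tuples of clauses $(b_1,\dots,b_t)$. For each answer $(\phi_1,\dots,\phi_t)$, the list contains the diagonal indicator matrix of the set
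$$\prod_{l=1}^t\{(\chi(a),\phi_l(a)):a\text{ occurs in }b_l\}.$$
Call a row and a column \emph{adjacent} if $a_l$ occurs in $b_l$ for all $l$. Every product of a row matrix with a column matrix is $0$ or $1$. For an adjacent pair, it is $1$ exactly when the answers win the repeated game. Let $T_{ij}=3/2$ for adjacent pairs and $T_{ij}=1/2$ otherwise.

A satisfying assignment gives $\val\le1/2$. In the other case of Theorem~\ref{thm:pcp}, put $\xi=2^{-\kappa t}$ and read the convex combinations as independent randomized answers. The average product over adjacent pairs is the probability of winning, which is at most $\xi$. Hence $\val\ge3/2-\xi$.

Theorem~\ref{thm:lists} with $\delta=\xi$ now gives $\OPT_r(M)\le\lambda^2$ in the first case and $\OPT_r(M)\ge(3-4\xi)\lambda^2$ in the second. For fixed $r$ the reduction takes polynomial time, and $\lambda$ and $\|M\|_\infty$ are constants. Since $t=\Theta(\log r)$, there are $c$ and $r_0$ such that $6\xi\le r^{-c}$ for all $r\ge r_0$. The claim follows with $\eta=\lambda^2/\|M\|_\infty$ and $\epsilon=\xi\eta$.

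\subsection{Every size $r\ge2$}

As in the rank-one reduction of Gillis and Shitov~\cite{GS}, we use a not-all-equal problem. Given a family of triples, it is NP-hard to decide whether the elements can be given signs so that no triple is constant~\cite{Lovasz}.

Each element $a$ gets a row variable $x_a$ and a column variable $y_a$. Each triple $b=(a_1,a_2,a_3)$ gets a row variable $u_b$ and a column variable $v_b$. All variables range over $[-1,1]$. We assign a target $T_{ij}$ to the product of each row variable with each column variable:
$$x_ay_a:\ 2,\qquad u_bv_b:\ \tfrac32,\qquad u_by_{a_1}\text{ and }x_{a_2}v_b:\ \tfrac12,\qquad u_by_{a_3}:\ -1,\qquad\text{all others}:\ 0.$$

Given valid signs $s$, set $x_a=y_a=s_a$. Set $(u_b,v_b)=-s_{a_3}(1,\frac12)$ if $s_{a_1}\ne s_{a_3}$, and $(u_b,v_b)=-s_{a_3}(\frac12,1)$ otherwise. Every product is then within $1$ of its target.

Conversely, suppose every product is within $13/12$ of its target. Then $x_a$ and $y_a$ have a common sign $s_a$ and absolute values at least $11/12$. Suppose a triple $b$ is constant, say positive. We have $u_bv_b\ge5/12$, so $|u_b|\ge5/12$. As $u_by_{a_3}\le1/12$, both $u_b$ and $v_b$ are negative. The products with target $1/2$ are at least $-7/12$, so $|u_b|,|v_b|\le7/11$. But $(7/11)^2<5/12$, a contradiction. So the signs are valid.

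Now let $M$ have the identity $I_r$ as its anchor block, and one further row or column for each variable. Each of these has entries $(\lambda,\lambda,0,\dots,0)$ against the anchors, and $M_{ij}=2\lambda^2(1+T_{ij})$. Here $\lambda$ is a small constant depending on $r$, so $M\ge0$ and $\|M\|_\infty=1$. To a variable with value $x$ associate the factor
$$\lambda\begin{pmatrix}1&x\\x&1\end{pmatrix}\oplus0 .$$
Two such factors have product $2\lambda^2(1+xy)$. So valid signs give $\OPT_r(M)\le2\lambda^2$.

Suppose instead that $\OPT_r(M)\le1.07\cdot2\lambda^2$. Apply the first part of Lemma~\ref{lem:rigid} with $\mu=3\lambda$. After division by $\lambda$, the factor of each variable has diagonal $\approx(1,1,0,\dots,0)$. It is therefore approximately of the displayed form, with $x\in[-1,1]$. For small $\lambda$ these values bring every product within $13/12$ of its target, so valid signs exist. The claim follows with $\eta=2\lambda^2$ and $\epsilon=0.02\,\eta$. \qed

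\section{Open Questions}

Our bounds leave three gaps. The first is the logarithm in the top exponent. When $C$ grows with $r$, and $C\le r/\sqrt{\log r}$, we place $\log H$ between $\Omega(r^2/C^2)$ and $O((r^2/C^2)\log C)$. This mirrors the gap between the greedy construction of nearly orthogonal vectors and Alon's upper bound on their number~\cite{Alon}. A larger efficiently constructible family in Lemma~\ref{lem:codes} would improve Theorem~\ref{thm:eth} directly. At $C=3$, we likewise do not know whether $H=r^{O(r^2)}$ can be lowered to $2^{O(r^2)}$.

Second, the best polynomial-time ratio for large $r$ lies between $3-r^{-c}$ and $3-r^{-2}$. What is the correct exponent? What is the exact ratio for $r=2$?

Third, we have not proved a lower bound matching the factor $(1/\epsilon)^{O(r^4)}$ in Theorem~\ref{thm:alg}.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 18, 2009.

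\bibitem{ABH} P.~Anderson, A.~Bakshi, and S.~B. Hopkins. Entrywise low-rank approximation and matrix $p\to q$ norms via global correlation rounding. arXiv:2604.22699, 2026.

\bibitem{AGKM} S.~Arora, R.~Ge, R.~Kannan, and A.~Moitra. Computing a nonnegative matrix factorization -- provably. In \emph{STOC}, 2012.

\bibitem{Ban} F.~Ban, V.~Bhattiprolu, K.~Bringmann, P.~Kolev, E.~Lee, and D.~P. Woodruff. A PTAS for $\ell_p$-low rank approximation. In \emph{SODA}, 2019.

\bibitem{Barvinok} A.~Barvinok. Thrifty approximations of convex bodies by polytopes. \emph{Int. Math. Res. Not.}, 2014.

\bibitem{BDL} A.~Basu, M.~Dinitz, and X.~Li. Computing approximate PSD factorizations. arXiv:1602.07351, 2016.

\bibitem{BDP} J.~Bri\"et, D.~Dadush, and S.~Pokutta. On the existence of 0/1 polytopes with high semidefinite extension complexity. \emph{Math. Program.}, 153, 2015.

\bibitem{CGKLPW} F.~Chierichetti, S.~Gollapudi, R.~Kumar, S.~Lattanzi, R.~Panigrahy, and D.~P. Woodruff. Algorithms for $\ell_p$ low-rank approximation. In \emph{ICML}, 2017.

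\bibitem{survey} H.~Fawzi, J.~Gouveia, P.~A. Parrilo, R.~Z. Robinson, and R.~R. Thomas. Positive semidefinite rank. \emph{Math. Program.}, 153, 2015.

\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45, 1998.

\bibitem{GS} N.~Gillis and Y.~Shitov. Low-rank matrix approximation in the infinity norm. \emph{Linear Algebra Appl.}, 581, 2019.

\bibitem{GT} S.~A. Goreinov and E.~E. Tyrtyshnikov. Quasioptimality of skeleton approximation of a matrix in the Chebyshev norm. \emph{Dokl. Math.}, 83, 2011.

\bibitem{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas. Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.}, 38, 2013.

\bibitem{GRT} J.~Gouveia, R.~Z. Robinson, and R.~R. Thomas. Worst-case results for positive semidefinite rank. \emph{Math. Program.}, 153, 2015.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.}, 62, 2001.

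\bibitem{Lovasz} L.~Lov\'asz. Coverings and colorings of hypergraphs. In \emph{Proc. 4th Southeastern Conf. on Combinatorics, Graph Theory, and Computing}, 1973.

\bibitem{triangular} Perturbed triangular matrices have high rank: proof and applications. Preprint, arXiv:2612.14876, 2026.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27, 1998.

\bibitem{Shitov17} Y.~Shitov. The complexity of positive semidefinite matrix factorization. \emph{SIAM J. Optim.}, 27, 2017.

\bibitem{Shitov18} Y.~Shitov. Matrices of bounded psd rank are easy to detect. \emph{SIAM J. Optim.}, 28, 2018.

\bibitem{SWZ} Z.~Song, D.~P. Woodruff, and P.~Zhong. Low rank approximation with entrywise $\ell_1$-norm error. In \emph{STOC}, 2017.

\bibitem{WY} D.~P. Woodruff and T.~Yasuda. High-dimensional geometric streaming in polynomial space. In \emph{FOCS}, 2022.

\end{thebibliography}

\end{document}
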